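\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Embedded geodesic lines by minimization]
{Embedded geodesic lines in asymptotically conical surfaces
via Poincar\'e's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Carlotto and De Lellis: an
asymptotically conical surface of non-negative scalar curvature contains
uncountably many properly embedded geodesic lines of Morse index at most one,
and any two opposite directions at infinity are joined by such a line. No
min-max theory is used. Following an idea of Poincar\'e, we minimize length
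among paths that divide the total curvature in a given ratio. The
Gauss--Bonnet theorem makes the minimizers embedded and almost geodesic, and
the index bound holds because there is only one constraint.
\end{abstract}

\maketitle

\section{Introduction}

In 1905 Poincar\'e \cite{Poi05} proposed to find a simple closed geodesic on a
convex sphere as the shortest curve that cuts the total curvature in half.
Such a curve should have geodesic curvature $\kappa=\lambda K$, where $K$ is
the Gauss curvature and $\lambda$ is a Lagrange multiplier. The Gauss--Bonnet
theorem gives $\int\kappa=0$, and so $\lambda=0$. The proposal was carried out
much later, in work of Berger and Bombieri \cite{BB81}, Croke \cite{Cro82},
and Hass and Morgan \cite{HM96}; see also \cite{Kli04}. In the meantime the
min-max method of Birkhoff \cite{Bir17} had become the standard way to produce
unstable geodesics.

On a non-compact surface $(S,g)$ the corresponding objects are the
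\emph{properly embedded geodesic lines}, that is, the proper injective
geodesics $\gamma:\R\to S$. If $K>0$ they are all unstable, so they cannot be
limits of shortest paths. Carlotto and De Lellis \cite{CDL19} used a min-max
construction to prove the following result. The definitions are recalled in
Section~\ref{sec:setting}.

\begin{thm}\label{thm:main}
Let $(S,g)$ be an asymptotically conical surface with non-negative scalar
curvature. Then $S$ carries uncountably many geometrically distinct, properly
embedded geodesic lines whose Morse index is at most one. Their index is
exactly one when the scalar curvature is positive.
\end{thm}

They also showed that the two ends of the line can be made asymptotic to any
given pair of opposite half-lines. Our purpose is to prove all of this by
Poincar\'e's method. The argument does not need the half-lines to be opposite.
In the next statement $(r,\varphi)$ are the coordinates at infinity, and
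$2\pi a$ is the total angle of the asymptotic cone.

\begin{thm}\label{thm:dir}
Let $(S,g)$ be as in Theorem~\ref{thm:main}. Suppose that two distinct
half-lines $\{\varphi=\varphi_-\}$ and $\{\varphi=\varphi_+\}$ divide the
asymptotic cone into sectors of angles $\theta,\theta'<\pi$, where
$\theta+\theta'=2\pi a$. Then there is a properly embedded geodesic line
$\gamma$ with
\[
\lim_{t\to\pm\infty}\varphi(\gamma(t))=\varphi_\pm .
\]
Its Morse index is zero if $K$ vanishes identically along $\gamma$, and one
otherwise.
\end{thm}

Opposite half-lines give $\theta=\theta'=\pi a$. They satisfy the hypothesis
unless $S$ is the Euclidean plane, for which see Remark~\ref{rmk:flat}.

\medskip

The study of embedded geodesic lines goes back to Cohn-Vossen \cite{CV36}.
Bangert \cite{Ban81a} proved that every complete plane contains one, and asked
whether there are always infinitely many escaping geodesics. Bonk and Lang
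\cite[Proposition 6.1]{BL03} refined the existence result under a bound on the
total curvature, using a line to share the curvature between two half-planes.
If $\int K^+<2\pi$, the results of \cite{Ban81a,Ban81b} yield an embedded line
through every point, as explained by Bangert and Suhr \cite[Section 4]{BS22},
who also construct a complete plane with only two embedded lines. Thus the
essential content of the theorems above is the control of the index and of the
ends. Liu, Zhang and Zhou \cite{LZZ25} have extended the min-max construction
to higher dimensions, under other hypotheses and for immersed lines.

\medskip

Let us outline the proof. By Gauss--Bonnet, the line we seek must have total
curvature $\pi-\theta$ on one side and $\pi-\theta'$ on the other. In
Section~\ref{sec:segments} we fix two distant points and minimize length plus
a penalty for missing this division. We allow \emph{all} paths between the two
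points, and define the two sides of a path by the parity of the winding
number. A minimizer then exists by the Arzel\`a--Ascoli theorem, and one
competitor shows that it crosses a fixed disc and leaves it at a linear rate.
Running a loop backwards does not change the functional. It follows that a
minimizer which is not injective bounds a disc with a single cusp. This disc
cannot be convex, and if it were concave it would contain curvature at least
$\pi$, which is more than either side has. So the minimizers are embedded, and
Poincar\'e's computation shows that $\int|\kappa|\to0$ as the endpoints
diverge. We pass to the limit in Section~\ref{sec:lines} and identify the ends
in Section~\ref{sec:ends}.

This replaces the auxiliary stable geodesics, the gradient flow, the sweepout
estimates and the blow-down arguments of \cite{CDL19}. It also removes the two
external ingredients of that proof, namely the theorem of Chambers and
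Liokumovich \cite{CL14} on turning homotopies into isotopies, and Ghoussoub's
index estimate \cite{Gho91}. We need only Gauss--Bonnet, the Jordan curve
theorem, and elementary facts about variations and ordinary differential
equations.

Several ideas besides Poincar\'e's are borrowed. Constrained minimizers that
may touch themselves are familiar from \cite{Mor94,HM96}. Reversing a loop is
one of the two ways to resolve a crossing, as in \cite{CL14}. From
\cite{CDL19} we take the approximation by segments with diverging endpoints,
Lemma~\ref{lem:total}, the final cut-off argument, and the observation that a
geodesic which doubles back encloses curvature $\pi$. All that we use of these
is proved below.

\section{Setting and recollections}\label{sec:setting}

\subsection{Asymptotically conical surfaces}

Surfaces are smooth, connected and without boundary. The scalar curvature is
$2K$. We use the definition of \cite{CDL19}, where $a$ is written
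$\sin\alpha$.

\begin{defi}
A complete surface $(S,g)$ is \emph{asymptotically conical} if the complement
of a compact set has coordinates
$(r,\varphi)\in(r_0,\infty)\times\R/2\pi\mathbb Z$ such that the sets
$D_R:=S\setminus\{r>R\}$ are compact and
\[
g=(1+e_1)\,dr^2+2e_2\,r\,dr\,d\varphi+(1+e_3)\,a^2r^2\,d\varphi^2 .
\]
Here $a\in(0,1]$ and, for some $\mu>0$, one has
$\partial_r^i\partial_\varphi^je_l=O(r^{-\mu-i})$ as $r\to\infty$ whenever
$i+j\le2$.
\end{defi}

We may and do assume $\mu<1$. The distance from a fixed compact set is
$(1+o(1))r$. The circle $\partial D_R$ has line element
$(a+o(1))R\,d\varphi$ and geodesic curvature $(1+o(1))/R$. In particular large
circles are strictly convex, so $r$ has no local maximum of large value along
a geodesic.

\begin{lem}\label{lem:total}
If $K\ge0$, then $D_R$ is a disc for large $R$, the surface $S$ is
diffeomorphic to $\R^2$, and $\int_SK=2\pi(1-a)$.
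\end{lem}

\begin{proof}
Gauss--Bonnet gives $2\pi\chi(D_R)=\int_{D_R}K+2\pi a+o(1)$. This is positive
for large $R$, so $D_R$ is a disc. Now let $R\to\infty$.
\end{proof}

\subsection{Curves and their angular momentum}

For a unit speed curve $\gamma$ with unit normal $\nu$, the geodesic curvature
is defined by $\nabla_{\dot\gamma}\dot\gamma=\kappa\nu$. The \emph{Morse
index} of a geodesic line is the supremum of the dimensions of the subspaces
of $C_c^\infty(\R)$ on which
\[
Q_\gamma(u)=\int\big(\dot u^2-K(\gamma)\,u^2\big)\,dt
\]
is negative definite. The only other information that we need about the end of
$S$ is an approximate Clairaut relation.

\begin{lem}\label{lem:clairaut}
Given $c\ge1$ and a sufficiently large $T$, there is a constant $C$ with the
following property. Let $\gamma:[T,b]\to S$ be a smooth unit speed curve with
$t/c\le r(\gamma(t))\le ct$, and put $J=g(\dot\gamma,\partial_\varphi)$. Then,
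for $T\le s\le t\le b$,
\begin{align}
|J(t)|&\le C\Big(s+t^{1-\mu}+\int_s^t\tau|\kappa(\tau)|\,d\tau\Big),
\label{eq:J}\\
|\varphi(\gamma(t))-\varphi(\gamma(b))|&\le
C\Big(t^{-\mu}+\int_T^b|\kappa|\Big).\label{eq:phi}
\end{align}
\end{lem}

\begin{proof}
We have $|J|\le|\partial_\varphi|\le Ct$ and
\[
|\dot J|=\big|\kappa\,g(\nu,\partial_\varphi)
+\tfrac12(\partial_\varphi g_{ij})\dot\gamma^i\dot\gamma^j\big|
\le C(t|\kappa|+t^{-\mu}),
\]
which gives \eqref{eq:J}. Since $J=(1+e_3)a^2r^2\dot\varphi+e_2r\dot r$, the
case $s=T$ of \eqref{eq:J} yields
\[
|\dot\varphi(t)|\le
C\Big(t^{-1-\mu}+t^{-2}\int_T^t\tau|\kappa(\tau)|\,d\tau\Big).
\]
Integrate over $[t,b]$. By Fubini's theorem the last term contributes at most
$C\int_T^b|\kappa|$.
\end{proof}

\section{Almost geodesic embedded segments}\label{sec:segments}

From now on we assume the hypotheses of Theorem~\ref{thm:dir} and identify $S$
smoothly with $\R^2$. Put $m=\pi-\theta$ and $m'=\pi-\theta'$. Then
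\[
0<m,m'<\pi,\qquad m+m'=\int_SK .
\]
Fix a disc $D=D_{R_0}$ so large that
$\eta:=\int_{S\setminus D}K<\min\{m,m'\}$.

Let $k$ be a large integer. Choose a smooth function $w_k$ with
$0\le w_k\le K$, equal to $K$ on $D_k$ and to zero outside $D_{2k}$. Let
$p_k,q_k\in\partial D_{k^2}$ be the points with $\varphi=\varphi_-$ and
$\varphi=\varphi_+$. Let $\sigma_k$ be the arc of $\partial D_{k^2}$ from
$q_k$ to $p_k$ that lies in the sector of angle $\theta$.

For a Lipschitz path $\gamma$ in $S$ from $p_k$ to $q_k$, let $\Omega(\gamma)$
be the set of points off $\gamma\cup\sigma_k$ about which the closed curve
$\gamma*\sigma_k$ has \emph{odd} winding number. With $L$ denoting length,
define
\[
M_k(\gamma)=\int_{\Omega(\gamma)}w_k,\qquad
F_k(\gamma)=L(\gamma)+k^3\big(M_k(\gamma)-m\big)^2 .
\]
We shall use two properties of winding numbers.
\begin{enumerate}
\item[(W1)] A homotopy of $\gamma$ with fixed endpoints changes
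$\Omega(\gamma)$ only at the points that it sweeps out. Since Lipschitz paths
have zero area, it follows by dominated convergence that $M_k$ is continuous
for the uniform topology.
\item[(W2)] If $\gamma(s)=\gamma(t)$, then running the loop $\gamma|_{[s,t]}$
backwards changes winding numbers by even integers. Hence it does not change
$F_k$.
\end{enumerate}

\begin{prop}\label{prop:segments}
For all large $k$, the functional $F_k$ has a unit speed minimizer
$\gamma_k:[t_k^-,t_k^+]\to S$, with $t_k^-<0<t_k^+$, such that:
\begin{enumerate}
\item[(a)] $|t|-C_0\le d(\gamma_k(t),D)\le|t|$, where $C_0$ is independent of
$k$;
\item[(b)] $\gamma_k$ is a smooth embedding, and its geodesic curvature with
respect to the normal pointing into $\Omega(\gamma_k)$ is
$\kappa_k=\lambda_kw_k$, where $\lambda_k=2k^3(m-M_k(\gamma_k))$;
\item[(c)] $\int_{\gamma_k}|\kappa_k|\to0$ as $k\to\infty$.
\end{enumerate}
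\end{prop}

The proof rests on three lemmas. In all of them $k$ is large, and minimizers
are parametrized by arc length.

\begin{lem}\label{lem:exist}
There is a minimizer $\gamma_k$ of $F_k$ that satisfies {\rm(a)}. Moreover
\begin{equation}\label{eq:split}
\int_{\Omega(\gamma_k)}K\to m,\qquad
\int_{S\setminus\Omega(\gamma_k)}K\to m'.
\end{equation}
\end{lem}

\begin{proof}
A minimizing sequence has bounded length. So a minimizer $\gamma_k$ exists by
Arzel\`a--Ascoli, the lower semicontinuity of $L$, and (W1).

If a path misses the interior of $D$, then that interior is either disjoint
from $\Omega$ or contained in it. Accordingly
\begin{equation}\label{eq:miss}
M_k\le\eta<m\qquad\text{or}\qquad M_k\ge m+m'-\eta>m .
\end{equation}
Take shortest paths from $p_k$ to $D$ and from $D$ to $q_k$. Their total
length is $\ell_k=d(p_k,D)+d(q_k,D)=O(k^2)$. Their ends on $\partial D$ can be
joined along $\partial D$ in two ways that differ by one full turn. Each
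alternative in \eqref{eq:miss} is realized by one of the two resulting paths.
The two joining arcs are homotopic in $D$ through paths of length at most a
constant $C_0=C_0(D)$: identify $D$ with a round disc and interpolate
linearly. By (W1), some path in this homotopy has $M_k=m$. Therefore
\[
L(\gamma_k)+k^3\big(M_k(\gamma_k)-m\big)^2\le\ell_k+C_0 .
\]
In particular $M_k(\gamma_k)\to m$. This gives \eqref{eq:split}, because
$\int_S(K-w_k)\to0$.

By \eqref{eq:miss}, $\gamma_k$ meets $D$ for large $k$. Shift the parameter so
that $\gamma_k(0)\in D$. The upper bound in (a) is then clear. For $t\ge0$,
\[
\ell_k+C_0\ge L(\gamma_k)\ge d(p_k,D)+t+d(\gamma_k(t),q_k)
\ge\ell_k+t-d(\gamma_k(t),D),
\]
which is the lower bound. The case $t\le0$ is symmetric.
\end{proof}

Call an interior time $t$ \emph{simple} for a path $\gamma$ if the point
$\gamma(t)$ is visited at no other time.

\begin{lem}\label{lem:reg}
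Every minimizer $\gamma$ of $F_k$ is of class $C^1$ and, except for its
endpoints, lies in the interior of $D_{k^2}$. Near a simple time it is smooth
and satisfies
\begin{equation}\label{eq:EL}
\nabla_{\dot\gamma}\dot\gamma=\lambda w_k\,\nu,\qquad
\lambda=2k^3\big(m-M_k(\gamma)\big),
\end{equation}
where $\nu$ is the unit normal pointing into $\Omega(\gamma)$.
\end{lem}

\begin{proof}
Let $X$ be a smooth $\R^2$-valued function with compact support in the open
parameter interval, and consider the paths $\gamma+\tau X$. The area swept out
between $\gamma$ and $\gamma+\tau X$ is at most
$C|\tau|\int|X|+O(\tau^2)$. By (W1) the penalty changes by at most a constant
times this amount. (Constants may depend on $k$ in this proof.) Minimality
therefore bounds the first variation of length:
\[
\Big|\int g_{ij}\dot\gamma^i\dot X^j
+\tfrac12(\partial_lg_{ij})\dot\gamma^i\dot\gamma^jX^l\,dt\Big|
\le C\int|X|\,dt .
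\]
So $g_{ij}(\gamma)\dot\gamma^i$ has bounded weak derivative, and
$\gamma\in C^{1,1}$.

Outside $D_{2k}$ small variations do not affect $M_k$, so there $\gamma$ is a
geodesic. Hence $r\circ\gamma$ has no interior maximum of value $k^2$ or more.
This proves the claim about the position of $\gamma$.

Near a simple time, $\gamma$ is an embedded arc with no other part of
$\gamma*\sigma_k$ nearby, and $\Omega(\gamma)$ lies on exactly one side of it.
For $X$ supported there, the first variations of $L$ and $M_k$ are
$-\int g(\nabla_{\dot\gamma}\dot\gamma,X)$ and $-\int w_k\,g(\nu,X)$. This
gives \eqref{eq:EL} almost everywhere. As $\nu$ is $\dot\gamma$ rotated by a
right angle, \eqref{eq:EL} is an ordinary differential equation with smooth
coefficients, and so $\gamma$ is smooth there.
\end{proof}

The next lemma is the main point of the proof.

\begin{lem}\label{lem:emb}
The minimizer $\gamma_k$ is injective.
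\end{lem}

\begin{proof}
Suppose that a minimizer $\gamma$ has $\gamma(s)=\gamma(t)$ with $s<t$. By
Lemma~\ref{lem:reg} both times are interior. Reversing the loop gives another
minimizer by (W2), and this one must also be $C^1$. Thus, for \emph{every}
minimizer,
\begin{equation}\label{eq:opposite}
\gamma(s)=\gamma(t),\ s\ne t\quad\Longrightarrow\quad
\dot\gamma(s)=-\dot\gamma(t).
\end{equation}

Now assume that $\gamma=\gamma_k$ is not injective. Since it is a $C^1$
immersion of a compact interval, we can choose $s<t$ with
$\gamma(s)=\gamma(t)$ and $t-s$ least. Then $\gamma|_{[s,t]}$ is a Jordan
curve. It bounds an open disc $U$ whose closure lies in the interior of
$D_{k^2}$.

\smallskip
\noindent\textbf{Claim:} $\gamma(v)\notin\overline U$ for every
$v\notin[s,t]$.
\smallskip

We cannot have $\gamma(v)=\gamma(s)$, since $\dot\gamma(v)$ would be opposite
to both $\dot\gamma(s)$ and $\dot\gamma(t)=-\dot\gamma(s)$. Suppose that
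$\gamma(v)=\gamma(u)$ with $s<u<t$. These two passages have opposite
velocities. After reversing the loop $\gamma|_{[s,t]}$ they have equal
velocities, which contradicts \eqref{eq:opposite} for the new minimizer. So
the two remaining pieces of $\gamma$ miss $\partial U$. They contain $p_k$ and
$q_k$ respectively, and hence lie outside $\overline U$. This proves the claim.

\smallskip
By \eqref{eq:opposite} the loop has a cusp at $\gamma(s)$: both of its
branches leave this point in the direction $\dot\gamma(s)$. After time $t$ the
path continues in the opposite direction and stays outside $\overline U$. So
the interior angle of $U$ at the cusp is $0$ rather than $2\pi$.

By the claim, all times in $(s,t)$ are simple. The loop therefore solves
\eqref{eq:EL}, and is smooth up to its ends. Since $w_k\ge0$, its geodesic
curvature $\kappa$ with respect to the inner normal of $U$ does not change
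sign. It cannot be non-negative, because a convex region has no cusp
(Lemma~\ref{lem:cusp}). So $\kappa\le0$, and Gauss--Bonnet gives
\[
\int_UK=\pi-\int_{\partial U}\kappa\ \ge\ \pi .
\]
But $U$ is connected and misses $\gamma*\sigma_k$, so it lies either in
$\Omega(\gamma)$ or in its complement. By \eqref{eq:split}, both of these sets
have total curvature less than $\pi$ when $k$ is large. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:segments}]
The three lemmas give (a) and (b). By (a) there are $c$ and $T$, independent
of $k$, such that
\begin{equation}\label{eq:linear}
|t|/c\le r(\gamma_k(t))\le c|t|\qquad\text{for }|t|\ge T .
\end{equation}
Thus Lemma~\ref{lem:clairaut} applies to both halves of $\gamma_k$ with
uniform constants. We have $\kappa_k=0$ for $|t|\ge3ck$, and
$|t_k^\pm|\le ck^2$. Taking $s=3ck$ in \eqref{eq:J} gives
$|J(t_k^\pm)|\le C(k+k^{2-2\mu})=o(k^2)$. Since
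$|\partial_\varphi|=(a+o(1))k^2$ on $\partial D_{k^2}$, the angles between
$\gamma_k$ and $\sigma_k$ tend to $\pi/2$.

The set $\Omega(\gamma_k)$ is the disc bounded by $\gamma_k$ and $\sigma_k$,
and the total geodesic curvature of $\sigma_k$ tends to $\theta$. By
Gauss--Bonnet and \eqref{eq:split},
\[
\int_{\gamma_k}\kappa_k=2\pi-\pi-\theta-m+o(1)=o(1).
\]
As $\kappa_k=\lambda_kw_k$ does not change sign, this proves (c).
\end{proof}

\section{The construction of the geodesic lines}\label{sec:lines}

\begin{prop}\label{prop:lines}
A subsequence of $\{\gamma_k\}$ converges in $C^1_{\rm loc}$ to a properly
embedded geodesic line $\gamma$. Its index is zero if $K$ vanishes identically
along $\gamma$, and one otherwise.
\end{prop}

\begin{proof}
By (a) we have $\gamma_k(0)\in D$ and $t_k^\pm\to\pm\infty$. Pass to a
subsequence along which the vectors $\dot\gamma_k(0)$ converge. By (c), the
curves solve the geodesic equation up to an error that tends to zero in $L^1$.
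Gronwall's inequality then gives $C^1_{\rm loc}$ convergence to a geodesic
$\gamma:\R\to S$, which is proper by (a).

Suppose that $\gamma(s)=\gamma(t)$ with $s<t$. If the two velocities were
equal, $\gamma$ would be periodic. If they were opposite, then
$\gamma(s+u)=\gamma(t-u)$ for all $u$, and $\dot\gamma$ would vanish at
$(s+t)/2$. So the intersection is transverse. It then persists for $\gamma_k$
with $k$ large, contrary to (b). Hence $\gamma$ is embedded.

If $K\equiv0$ along $\gamma$, then $Q_\gamma\ge0$ and the index is zero.
Assume otherwise. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $0$. For
$u(t)=\chi(t/n)$ we have $\int\dot u^2=O(1/n)$, while $\int Ku^2$ stays
bounded away from zero as $n\to\infty$. So the index is at least one.

It remains to bound the index from above. The integrals $\int_{\gamma_k}w_k$
are bounded away from zero, so (b) and (c) give $\lambda_k\to0$. Let
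$V\subset C_c^\infty(\R)$ be a two-dimensional subspace. For large $k$ choose
$u_k\in V$, of unit $L^2$ norm, with $\int_{\gamma_k}w_ku_k=0$. Compare
$\gamma_k$ with the paths $\exp_{\gamma_k}(\tau u_k\nu)$. By the expansions
\eqref{eq:varL} and \eqref{eq:varM}, neither $L$ nor $M_k$ changes to first
order in $\tau$, and the second derivative of $F_k$ at $\tau=0$ is
\[
\int_{\gamma_k}\big(\dot u_k^2-Ku_k^2\big)
+\lambda_k\int_{\gamma_k}\big(\partial_\nu w_k-\lambda_kw_k^2\big)u_k^2 .
\]
This is non-negative by minimality. The integrals run over a fixed bounded
interval, on which $w_k=K$ near $\gamma_k$ for large $k$. So the second term
tends to zero. A subsequence of $\{u_k\}$ converges to some
$u\in V\setminus\{0\}$, and $Q_\gamma(u)\ge0$. Thus $Q_\gamma$ is not negative
definite on $V$.
\end{proof}

\section{Back to the multiplicity question}\label{sec:ends}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
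By Proposition~\ref{prop:lines}, only the limits of $\varphi$ remain to be
found. By \eqref{eq:linear} and \eqref{eq:phi},
\[
|\varphi(\gamma_k(t))-\varphi_+|
\le C\Big(t^{-\mu}+\int_{\gamma_k}|\kappa_k|\Big)
\qquad\text{for }T\le t\le t_k^+ .
\]
Letting $k\to\infty$ and using (c), we obtain
$|\varphi(\gamma(t))-\varphi_+|\le Ct^{-\mu}$ for all $t\ge T$. The same
argument applies to the other end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $a=1$, then $S$ is the Euclidean plane by Lemma~\ref{lem:total}, and the
straight lines have the required properties. If $a<1$, apply
Theorem~\ref{thm:dir} with $\varphi_-=\varphi_0$ and
$\varphi_+=\varphi_0+\pi$ for each $\varphi_0\in[0,\pi)$. The resulting lines
have different pairs of limit directions, so their images are distinct. Each
has index at most one, and exactly one if $K>0$.
\end{proof}

\begin{rmk}\label{rmk:flat}
Opposite directions are also joined by a line when $a=1$, even if
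$(r,\varphi)$ are not the standard polar coordinates. By \eqref{eq:phi}, the
segments from a fixed point to the points $(k,\varphi_0)$ subconverge to a
half-line along which $\varphi\to\varphi_0$. Extend it to a straight line. By
Lemma~\ref{lem:clairaut} the other end also has a limit direction, and the
line meets $\partial D_R$ at angles that tend to $\pi/2$. Gauss--Bonnet on one
of the two parts of $D_R$ shows that the limit directions differ by $\pi$.
\end{rmk}

\appendix

\section{Two computations in Fermi coordinates}

Along a smooth embedded unit speed arc with unit normal $\nu$, the coordinates
$(x,y)\mapsto\exp(y\nu(x))$ put the metric in the form
\[
g=h^2dx^2+dy^2,\qquad h=1-\kappa y-\tfrac12Ky^2+O(y^3).
\]

\subsection{Variations}

Let $u$ be smooth with compact support, and let $w$ be a smooth function on
$S$. Passing from the arc to the graph $y=\tau u(x)$ changes the length by
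\begin{multline}\label{eq:varL}
\int\Big(\sqrt{h(x,\tau u)^2+\tau^2\dot u^2}-1\Big)dx\\
=-\tau\int\kappa u+\frac{\tau^2}{2}\int(\dot u^2-Ku^2)+O(\tau^3).
\end{multline}
It changes the integral of $w$ over the side into which $\nu$ points by
\begin{multline}\label{eq:varM}
-\int\!\!\int_0^{\tau u}wh\,dy\,dx\\
=-\tau\int wu-\frac{\tau^2}{2}\int(\partial_\nu w-\kappa w)u^2+O(\tau^3).
\end{multline}

\subsection{Cusps}

\begin{lem}\label{lem:cusp}
Suppose that a domain $U$ is bounded, near a point, by two smooth arcs that
meet there with interior angle zero. Then their geodesic curvatures with
respect to the inner normal of $U$ cannot both be non-negative.
\end{lem}

\begin{proof}
Use Fermi coordinates along the geodesic tangent to the cusp, so that
$h_y(x,0)=0$. Near the cusp, $U$ is the region $f_1(x)<y<f_2(x)$, $x>0$, where
$f_i(0)=f_i'(0)=0$. The geodesic curvature of a graph $y=f(x)$, with respect
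to the upward normal, has the sign of
\[
f''-h^{-1}(h_x+2h_yf')f'-hh_y .
\]
Since $h_y$ vanishes on $\{y=0\}$, this expression can be written as
$\psi=f''+Af'+Bf$ with continuous coefficients $A$ and $B$. If
$f(0)=f'(0)=0$, variation of constants gives
$f(x)=\int_0^xG(x,\xi)\psi(\xi)\,d\xi$. Here $G(\xi,\xi)=0$ and
$G_x(\xi,\xi)=1$, so $G>0$ for $0\le\xi<x$ and $x$ small. If both curvatures
in the statement were non-negative, we would have $\psi\ge0$ for $f_1$ and
$\psi\le0$ for $f_2$. Then $f_2\le0\le f_1$ near $0$, which is absurd.
\end{proof}

\end{document}
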